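\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\uo}{\overline u}
\newcommand{\uu}{\underline u}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Evolution inclusions of second order with nonlinear damping and non-quadratic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
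\maketitle

\begin{abstract}
Evolution inclusions of second order with a nonsmooth, state-dependent dissipation potential are known to be solvable if the principal part of the energy is quadratic. This restriction is removed for integral functionals of the same order. The elastic and the viscous stress may both be nonlinear, with unrelated growth exponents $p,q\in(1,\infty)$, and the viscous stress need not be strictly monotone. The proof rests on a Young measure on the space of strain paths and a Gronwall argument at each material point. In the abstract setting the restriction cannot be dropped: a system with a uniformly convex $C^{1,1}$ energy is constructed that has no solution. For quadratic principal parts, the energy-dissipation balance is shown to hold at every time. Applications include the $p$-Laplacian wave equation with $q$-Laplacian damping in a range of exponents that contains pairs $p,q>2$.
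\end{abstract}

\noindent\textbf{Keywords} Evolution inclusion of second order $\cdot$ Nonlinear damping $\cdot$ Nonlinear elasticity $\cdot$ Young measures $\cdot$ Compensated compactness $\cdot$ Nonexistence

\section{Introduction}
\subsection{Problem setting}
The subject of this article is the \textsc{Cauchy} problem
\begin{equation}\label{eq:P}
\begin{cases}
u''+\partial\Psi_{u}(u')+\D\cE_t(u)+B(t,u,u')+K(u)\ni f\quad\text{a.e. in }(0,T),\\
u(0)=u_0,\quad u'(0)=v_0.
\end{cases}
\end{equation}
The dissipation potential $\Psi_u$ is convex and may be nonsmooth. The energy $\cE_t=\cE^1+\cE^2_t$ consists of a convex principal part and a strongly continuous remainder. The perturbation $B$ is strongly continuous, while $K$ is an optional perturbation of top order.

\textsc{Bacho} \cite[Theorem 2.4]{Ba23} solved \eqref{eq:P} for $K=0$ and \emph{quadratic} $\cE^1$. Then $\D\cE^1$ commutes with weak limits, and a single nonlinearity of top order has to be identified. We ask what happens when there are two. Existence turns out to fail in the abstract setting, but to hold for a large class of partial differential inclusions.

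\subsection{Illustrative examples}
1. With $e(u)$ the symmetric gradient, a visco-elasto-plastic solid with nonlinear elastic response is described by
\begin{equation}\label{eq:ex1}
\begin{gathered}
\partial_{tt}u-\Div\big(\sigma+(1+|e(u)|^2)^{\frac{p-2}2}e(u)\big)=f,\\
\sigma\in a_1(u)|e(\partial_tu)|^{q-2}e(\partial_tu)+a_2(u)\Sgn e(\partial_tu).
\end{gathered}
\end{equation}
We obtain solutions for all $p,q\in(1,\infty)$ in every dimension.

\medskip\noindent
2. A multi-well energy $W$ with plastic dissipation and no capillarity leads to
\begin{equation}\label{eq:ex2}
\partial_{tt}u-\Delta\partial_tu-\Div\big(\sigma+\D W(\nabla u)\big)=f,\qquad \sigma\in a_2(u)\Sgn\nabla\partial_tu.
\end{equation}

\noindent
3. In the equation
\begin{equation}\label{eq:ex3}
\partial_{tt}u-\Delta_q\partial_tu-\Delta_pu=f
\end{equation}
both operators degenerate if $p,q>2$. For such exponents we solve it when the smaller one is sufficiently close to $2$.

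\subsection{Literature review}
The abstract theory has two branches. If the principal part acting on $u$ is linear, nonlinear damping is treated by \textsc{Lions} and \textsc{Strauss} \cite{LS}, \textsc{Emmrich} and \textsc{Thalhammer} \cite{ET}, and \textsc{Bacho} \cite{Ba23}. If the principal part of the damping is linear, nonlinear energies are treated in \cite{ES,Ba25}; see also \cite{FD}. In \cite{Ba22} both operators are nonlinear, but the one acting on $u$ is locally \textsc{Lipschitz} on the pivot space.

For \textsc{Kelvin--Voigt} systems with two nonlinear stresses, the closest results are those of \textsc{Friedman} and \textsc{Ne\v cas} \cite{FN}, \textsc{Tvedt} \cite{Tv}, and \textsc{Bul\'\i\v cek, M\'alek} and \textsc{Rajagopal} \cite{BMR}. There a strongly monotone viscous stress dominates an elastic stress that obeys \textsc{Lipschitz} type conditions. \textsc{Kass} and \textsc{Rammaha} \cite[Section 1.2]{KR} point out the difficulty of identifying two weak limits at once, and record the well-posedness of \eqref{eq:ex3} with $p,q>2$ as an open problem. We contribute the following.
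\begin{itemize}
\item Theorem \ref{th:main} gives existence with two nonlinear principal parts of local form. It needs no relation between $p$ and $q$, no strict monotonicity of the damping, and no global \textsc{Lipschitz} condition.
\item The same theorem contains \cite[Theorem 2.4]{Ba23}. In that setting it yields strong continuity and the energy-dissipation balance at \emph{every} time, without the embedding $V\hookrightarrow U$ required there.
\item Theorem \ref{th:counter} shows that the abstract statement is false if ``quadratic'' is replaced by ``uniformly convex with \textsc{Lipschitz} derivative''.
\item Theorem \ref{th:power} answers the existence question of \cite{KR}, under \textsc{Dirichlet} conditions, in part of the range $p,q>2$.
\end{itemize}
We do not settle \eqref{eq:ex3} for all exponents. For non-quadratic $\cE^1$ and $p>q$ we prove only an energy-dissipation inequality.

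Several ideas are borrowed. The scheme and the limit passage in the quadratic case follow \cite{Ba23}, and the energy identity adapts \textsc{Strauss} \cite{St}. Lemma \ref{le:rigid} combines a relative energy estimate, as in the uniqueness proof of \textsc{Mielke} and \textsc{Theil} \cite{MT}, with propagation of a defect in the spirit of \textsc{Lions} and \textsc{Masmoudi} \cite{LM}. Lemma \ref{le:dc} is a div-curl lemma of \textsc{Murat--Tartar} type whose proof imitates parabolic \textsc{Lipschitz} truncation \cite{DRW}. Section \ref{se:power} draws on H-measures \cite{Ta} and the commutator method of \textsc{Iwaniec} and \textsc{Sbordone} \cite{IS}. The counterexample is in the tradition of \textsc{Godunov} \cite{Go}.

\subsection{Organization of the paper}
Section 2 contains the assumptions and the two main theorems, which are proved in Sections 3 and 4. Section 5 returns to the examples. The Appendix supplies the div-curl lemma.

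\subsection{Notation and preliminaries}
We write $q^*=q/(q-1)$, $\Psi^*$ for the convex conjugate, and $\delta_hw(t)=(w(t)-w(t-h))/h$. Recall that $\Psi(v)+\Psi^*(\eta)\ge\langle\eta,v\rangle$, with equality exactly if $\eta\in\partial\Psi(v)$. For the subdifferential calculus we refer to \cite{EkT}. Three standard facts on a finite measure space $\Omega$ will be used.
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1} \cite{Va} Let $\cP$ be a Polish space, let $\Theta:\cP\to[0,\infty]$ have compact sublevels, and let $\pi_n:\Omega\to\cP$ be measurable with $\sup_n\int\Theta(\pi_n)<\infty$. A subsequence generates a \textsc{Young} measure $(\mu_x)$ of probabilities on $\cP$, with expectations $\E_x$. Any sequence whose distance from $\pi_n$ vanishes in measure generates the same one. For normal integrands $\Phi\ge0$,
\[\textstyle\int\E_x\Phi(x,\cdot)\dd x\le\liminf_n\int\Phi(x,\pi_n(x))\dd x.\]
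If $\Phi$ is \textsc{Carath\'eodory}, every equi-integrable sequence $\phi_n$ with $\phi_n-\Phi(\cdot,\pi_n)\to0$ in measure converges weakly in $L^1$ to $\E_x\Phi(x,\cdot)$.
\item\label{P2} \cite{FMP} A bounded sequence $z_n$ in $L^l$, $l>1$, has a subsequence with truncations $\tilde z_n=z_n1_{\{|z_n|\le R_n\}}$, $R_n\to\infty$, such that $|\tilde z_n|^l$ is equi-integrable. Then $z_n-\tilde z_n\to0$ in $L^s$ for $s<l$.
\item\label{P3} If $\Phi$ is \textsc{Carath\'eodory} on $\Omega\times\R^M$, $z_n$ is bounded in $L^1$, and $z_n-z_n'\to0$ in measure, then $\Phi(\cdot,z_n)-\Phi(\cdot,z_n')\to0$ in measure.
\end{enumerate}

\section{Assumptions and the main results}
\subsection{Function space setting}
Let $U,V$ be separable reflexive \textsc{Banach} spaces and $(H,|\cdot|,(\cdot,\cdot))$ a separable \textsc{Hilbert} space, all continuously embedded in one \textsc{Banach} space. We suppose that $X=U\cap V\cap H$ is dense in each of the three, so that $U^*$, $V^*$ and $H\cong H^*$ embed into $X^*$. No embedding among $U,V,H$ is required. Fix $q\in(1,\infty)$.

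\subsection{Assumptions on the functionals and operators}
The following are the \emph{general assumptions}.
\begin{itemize}[leftmargin=3em]
\item[($\Psi$a)] \textbf{Dissipation potential.} For $u\in U$, $\Psi_u:V\to[0,\infty)$ is convex with $\Psi_u(0)=0$, and $(u,v)\mapsto\Psi_u(v)$ is \textsc{Borel}. For each $R$ there are $c_R,C_R>0$ with
\[c_R\|v\|_V^q-C_R\le\Psi_u(v)\le C_R(1+\|v\|_V^q)\quad\text{if }\|u\|_U\le R.\]
\item[(Ea)] \textbf{Energy.} $\cE^1,\cE^2_t:U\to[0,\infty)$ are \textsc{G\^ateaux} differentiable. $\cE^1$ is convex, is bounded on bounded sets, and has bounded sublevels.
\item[(Eb)] \textbf{Strong continuity.} If $t_n\to t$ and $u_n\wto u$ in $U$, then $\cE^2_{t_n}(u_n)\to\cE^2_t(u)$ and $\D\cE^2_{t_n}(u_n)\to\D\cE^2_t(u)$ in $U^*$. Moreover, $\D\cE^2$ maps bounded subsets of $[0,T]\times U$ to bounded subsets of $V^*$.
\item[(Ec)] \textbf{Power.} $t\mapsto\cE_t(u)$ is in $C^1(0,T)$ with $|\partial_t\cE_t|\le C(1+\cE_t)$. For a.e.\ $t$, $\partial_t\cE_t$ is sequentially weakly upper semicontinuous.
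\item[(Ed)] \textbf{Semiconvexity.} There is $\lambda_0\ge0$ such that $w\mapsto\cE_t(u+w)+\lambda_0|w|^2$ is convex on $X$ for all $t$ and $u$.
\item[(Ba)] \textbf{Continuity.} $B:[0,T]\times U\times(V\cap H)\to V^*$ is sequentially weak-to-strong continuous.
\item[(Bb)] \textbf{Growth.} There are $c_0,\nu\in(0,1)$ such that, for all $t$, $u\in U$, $v\in X$, $r\in[0,1)$,
\[c_0\Psi_u^*\big(-B(t,u,v)/c_0\big)\le C\big(1+\cE_t(u)+|v|^2+\Psi_{u-rv}(v)^\nu\big).\]
\item[(f)] \textbf{Force.} $f=f_1+f_2$ with $f_1\in L^2(0,T;H)$ and $f_2\in L^{q^*}(0,T;V^*)$, where $f_2=0$ unless $c_R,C_R$ are independent of $R$.
\end{itemize}
One further condition on $\Psi$ is needed in the abstract case.
\begin{itemize}[leftmargin=3em]
\item[($\Psi$b)] \textbf{Lower semicontinuity.} Let $u_n(t)\wto u(t)$ in $U$ for all $t$, with a uniform bound. Let $v_n\wto v$ in $L^q(0,T;V)$ and $\eta_n\wto\eta$ in $L^{q^*}(0,T;V^*)$, with $\eta_n\in\partial\Psi_{u_n}(v_n)$ a.e. Then
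\[\int_0^T\Psi_u(v)+\Psi_u^*(\eta)\dd t\le\liminf_n\int_0^T\Psi_{u_n}(v_n)+\Psi_{u_n}^*(\eta_n)\dd t.\]
\end{itemize}
We consider two alternative structures.

\medskip\noindent\textbf{(Q) Quadratic structure.} $\cE^1(u)=\frac12b(u,u)$ for a bounded symmetric bilinear form $b$, ($\Psi$b) holds, and $K=0$.

\medskip\noindent\textbf{(L) Local structure.} This consists of five conditions.
\begin{itemize}[leftmargin=3em]
\item[(L1)] $\Omega\subset\R^d$ is open and bounded, $k\ge1$, $p\in(1,\infty)$, and
\[U=W_0^{k,p}(\Omega)^m,\qquad V=W_0^{k,q}(\Omega)^m,\qquad H=L^2(\Omega)^m.\]
The operator $G=\sum_{|\beta|=k}G_\beta\partial^\beta$, $G_\beta\in\R^{M\times m}$, has an injective symbol $G(\xi)$ for $\xi\in\R^d\setminus\{0\}$. Its formal adjoint is $G^*$.
\item[(L2)] $\Psi_u(v)=\int_\Omega\psi(x,\Lambda u,Gv)\dd x$ with $\Lambda:U\to L^1(\Omega)^{m'}$ linear and compact. Here $\psi(x,y,z)\ge0$ is \textsc{Carath\'eodory} and convex in $z$, with $\psi(x,y,0)=0$ and $c|z|^q-C\le\psi\le C(1+|z|^q)$.
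\item[(L3)] $\cE^1(u)=\int_\Omega\varphi(x,Gu)\dd x$. Here $\varphi(x,F)\ge0$ is \textsc{Carath\'eodory}, convex and $C^1$ in $F$, with $c|F|^p-C\le\varphi\le C(1+|F|^p)$. We put $S=\D_F\varphi$.
\item[(L4)] For a.e.\ $x$, the Hessian $\D^2_F\varphi(x,\cdot)$ exists, is positive definite, and is locally \textsc{Lipschitz}.
\item[(L5)] $K(u)=G^*\kappa(x,Gu)$. Either $\kappa=0$, or $\kappa$ is \textsc{Carath\'eodory} and locally \textsc{Lipschitz} in $F$, and for some $1<\varrho\le\min\{2,q\}$ and $0\le p_1<p$,
\[|\kappa(x,F)|^{\varrho^*}\le C(1+|F|^{p_1}),\qquad(\zeta-\tilde\zeta)\cdot(z-\tilde z)\ge c(1+|z|+|\tilde z|)^{\varrho-2}|z-\tilde z|^2\]
whenever $\zeta\in\partial_z\psi(x,y,z)$ and $\tilde\zeta\in\partial_z\psi(x,y,\tilde z)$.
\end{itemize}

\subsection{Discussion of the assumptions}
Ad (Q). The hypotheses of \cite[Theorem 2.4]{Ba23} imply the general assumptions and (Q). There $\cE^2_t$ and $B$ are defined on spaces $\widetilde W$ and $W$ into which $U$ and $V$ embed compactly, and $V\hookrightarrow\widetilde W$ if $\cE^2\ne0$. This gives (Eb) and (Ba). The compactness of $U\hookrightarrow\widetilde W$ has to be retained whenever $\cE^2\neq0$, as Section 4 shows.

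\medskip\noindent
Ad (L). Admissible operators include $\nabla^k$ and the symmetric gradient, and $\Lambda u$ may collect all derivatives of order below $k$. By the theorems of \textsc{Mikhlin} and \textsc{Poincar\'e}, $\|G\cdot\|_{L^l}$ is an equivalent norm on $W_0^{k,l}$ for $1<l<\infty$. Hence (L1)--(L3) imply ($\Psi$a) and the conditions on $\cE^1$. Convexity gives $|S|\le C(1+|F|^{p-1})$. Condition (L4) is qualitative: no uniformity in $x$ or $F$ is asked. Quantitative monotonicity of the damping is needed only if $\kappa\ne0$.

\subsection{Statement of the main results}
A \emph{solution} of \eqref{eq:P} is a function with
\begin{equation}\label{eq:reg}
\begin{gathered}
u\in C_w([0,T];U),\qquad u-u_0\in W^{1,q}(0,T;V)\cap W^{1,\infty}(0,T;H),\\
u'\in C_w([0,T];H)\cap W^{1,\min\{2,q^*\}}(0,T;X^*),\qquad u(0)=u_0,\quad u'(0)=v_0,
\end{gathered}
\end{equation}
together with $\eta\in L^{q^*}(0,T;V^*)$ such that, a.e.\ in $(0,T)$,
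\begin{equation}\label{eq:sol}
u''+\eta+\D\cE_t(u)=g:=f-B(t,u,u')-K(u)\ \text{ in }X^*,\qquad\eta\in\partial\Psi_u(u').
\end{equation}
Its total energy is $\cH(t)=\frac12|u'(t)|^2+\cE_t(u(t))$.

\begin{thm}[Main result]\label{th:main}
Let the general assumptions and one of \textup{(Q)}, \textup{(L)} hold. For all $u_0\in U$ and $v_0\in H$, problem \eqref{eq:P} has a solution such that, for every $t\in[0,T]$,
\begin{equation}\label{eq:EDI}
\cH(t)+\int_0^t\Psi_u(u')+\Psi^*_u(\eta)\dd r\le\cH(0)+\int_0^t\partial_r\cE_r(u)+\langle g,u'\rangle\dd r.
\end{equation}
Under \textup{(Q)}, and under \textup{(L)} with $p\le q$, every solution satisfies \eqref{eq:EDI} with equality for all $t$, and $(u,u')\in C([0,T];U\times H)$.
\end{thm}

\begin{thm}[Nonexistence without structure]\label{th:counter}
There are data satisfying the general assumptions and \textup{($\Psi$b)} with the following properties. The space $U=V$ is a \textsc{Hilbert} space compactly embedded in $H$, $q=3$, $\cE^2=0$, $B=K=0$, $f\in L^\infty(0,T;H)$, and $\D\cE^1:U\to U^*$ is globally \textsc{Lipschitz} and strongly monotone. Problem \eqref{eq:P} has no solution on any interval $[0,T']$, $0<T'\le T$.
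\end{thm}

\section{Proof of the main result}
We proceed in four steps.
\begin{itemize}
\item[\textbf{1)}] We solve a time-discrete problem, derive bounds, and extract limits.
\item[\textbf{2)}] We prove an energy identity, which settles case (Q).
\item[\textbf{3)}] In case (L), we describe the oscillations at a point $x$ by a random strain path. The path obeys the constitutive law, and its stress and strain are uncorrelated.
\item[\textbf{4)}] We show that such a path is deterministic. Since $x$ is fixed, this only needs $Gu'(\cdot,x)\in L^1(0,T)$. A global argument would need $Gu'\in L^1(0,T;L^\infty)$.
\end{itemize}

\subsection{Variational approximation scheme}
Let $\tau=2^{-n}T$ with $\tau<1$ and $2\lambda_0\tau^2\le1$. Put $t_i=i\tau$, $U^0=u_0$, $V^0=v_0$, and let $f^i$ be the mean of $f$ on $(t_{i-1},t_i)$. Set $B^1=0$, $B^i=B(t_i,U^{i-1},V^{i-1})$ for $i\ge2$, and $g^i=f^i-B^i-K(U^{i-1})\in H+V^*$. The functional
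\[v\mapsto\frac1{2\tau}|v-V^{i-1}|^2+\Psi_{U^{i-1}}(v)+\frac1\tau\cE_{t_i}(U^{i-1}+\tau v)-\langle g^i,v\rangle\]
is convex and continuous on $X$ and has bounded sublevels. Let $V^i$ be a minimizer and $U^i=U^{i-1}+\tau V^i$. As $\Psi_{U^{i-1}}$ is continuous on $V$,
\begin{equation}\label{eq:EL}
\frac{V^i-V^{i-1}}\tau+\eta^i+\D\cE_{t_i}(U^i)=g^i\ \text{ in }X^*,\qquad\eta^i\in\partial\Psi_{U^{i-1}}(V^i)\subset V^*.
\end{equation}
Let $\bar t_n,\uo_n,\uu_n,v_n,\eta_n,f_n,B_n$ be the step functions with values $t_i,U^i,U^{i-1},V^i,\eta^i,f^i,B^i$ on $(t_{i-1},t_i]$. Let $u_n$ and $\hat v_n$ be the piecewise affine interpolants of $(U^i)$ and $(V^i)$. Then $u_n'=v_n$.

\subsection{Discrete energy-dissipation inequality and a priori estimates}
\begin{lem}[A priori estimates]\label{le:apriori}
For large $n$, the functions $u_n,\uo_n,\uu_n$ are bounded in $L^\infty(0,T;U)$, $v_n$ in $L^\infty(0,T;H)\cap L^q(0,T;V)$, $\eta_n$ in $L^{q^*}(0,T;V^*)$, $B_n$ in $L^{q^*/\nu}(0,T;V^*)$, and $\hat v_n'$ in $L^{\min\{2,q^*\}}(0,T;X^*)$.
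\end{lem}
\begin{proof}
Put $e_i=1+\frac12|V^i|^2+\cE_{t_i}(U^i)$. Testing \eqref{eq:EL} with $\tau V^i$ and using (Ed) gives
\begin{equation}\label{eq:DEDI}
e_i+\tau\langle\eta^i,V^i\rangle\le e_{i-1}+\int_{t_{i-1}}^{t_i}\partial_r\cE_r(U^{i-1})\dd r+\tau\langle g^i,V^i\rangle+\lambda_0\tau^2|V^i|^2.
\end{equation}
By (Ec), the integral is at most $C\tau e_{i-1}$. Let $d_0=0$ and $d_i=\Psi_{U^{i-1}}(V^i)\le\langle\eta^i,V^i\rangle$. The \textsc{Fenchel--Young} inequality, (Bb) with $r=\tau$, (f), and the growth of $\kappa$ yield
\[\langle g^i,V^i\rangle\le(c_0+\eps)d_i+\eps d_{i-1}+C_\eps\big(e_i+e_{i-1}+|f_1^i|^2+\|f_2^i\|_{V^*}^{q^*}\big).\]
Choose $\eps$ with $c_0+2\eps<1$ and sum over $i$. The discrete \textsc{Gronwall} lemma bounds $\max_ie_i+\sum_i\tau d_i$. Now (Ea) and ($\Psi$a) give the bounds on $u_n,\uo_n,\uu_n,v_n$. They also give $\|\eta^i\|_{V^*}^{q^*}\le C(1+d_i)$ and, with (Bb), $\|B^i\|_{V^*}^{q^*}\le C(1+d_{i-1}^\nu)$. The last bound follows from \eqref{eq:EL}, because $\D\cE_t$ is bounded on bounded sets.
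\end{proof}

\subsection{Compactness}
\begin{lem}[Compactness]\label{le:comp}
There are $u$ as in \eqref{eq:reg}, $\eta$, and a subsequence such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_n(t_n)\wto u(t)$ in $U$ and $\hat v_n(t_n)\wto u'(t)$ in $H$ whenever $t_n\to t$;
\item $v_n\to u'$, $\hat v_n'\to u''$, $\eta_n\to\eta$ weakly-$*$ in the spaces of Lemma \ref{le:apriori};
\item $B_n\to B(\cdot,u,u')$ in $L^{q^*}(0,T;V^*)$ and $\D\cE^2_{\bar t_n}(\uo_n)\to\D\cE^2_t(u)$ in $L^2(0,T;U^*)$;
\item $v_n\to u'$ in $L^s(0,T;W)$ if $1\le s<q$ and $V$ embeds compactly into $W$.
\end{enumerate}
If also $K(\uu_n)\to K(u)$ in $L^{q^*}(0,T;V^*)$, then for every $t$
\begin{equation}\label{eq:limsup}
\cH(t)+\limsup_n\int_0^t\langle\eta_n,v_n\rangle\dd r\le\cH(0)+\int_0^t\partial_r\cE_r(u)+\langle g,u'\rangle\dd r.
\end{equation}
\end{lem}
\begin{proof}
The functions $u_n-u_0$ and $\hat v_n$ are equicontinuous in $H$ and $X^*$, respectively. So the weak \textsc{Arzel\`a--Ascoli} theorem and Lemma \ref{le:apriori} give (i), (ii) and \eqref{eq:reg}.

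Fix $t>0$ and $R$. Along any subsequence with $\|v_n(t-\tau)\|_V\le R$, (i) implies $v_n(t-\tau)\wto u'(t)$ in $V\cap H$, and hence $B_n(t)\to B(t,u(t),u'(t))$. The set of times where this bound fails has measure at most $CR^{-q}$. Thus $B_n$ converges in measure, and in $L^{q^*}$ because $\nu<1$. The same argument proves (iv). The claim on $\D\cE^2$ follows from (Eb) and dominated convergence.

For \eqref{eq:limsup}, sum \eqref{eq:DEDI} up to $\bar t_n(t)$ and note that $\langle\eta_n,v_n\rangle\ge0$. On the left use (i) and weak lower semicontinuity. On the right use (Ec), \textsc{Fatou}'s lemma, and the strong convergence of the forces.
\end{proof}

\subsection{An energy identity}
\begin{lem}\label{le:energy}
Assume \textup{(Q)}, or \textup{(L1)--(L3)} with $p\le q$. Let $u$ satisfy \eqref{eq:reg}, and let $\zeta=u''+\D\cE_t(u)$ belong to $L^2(0,T;H)+L^{q^*}(0,T;V^*)$. Then $(u,u')\in C([0,T];U\times H)$ and
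\[\cH(t)=\cH(0)+\int_0^t\partial_r\cE_r(u)+\langle\zeta,u'\rangle\dd r\qquad\text{for all }t\in[0,T].\]
\end{lem}
\begin{proof}
By (Eb) and (Ec), $|\cE^2_t(u(t))-\cE^2_r(u(r))|\le C|t-r|+C\|u(t)-u(r)\|_V$, so $t\mapsto\cE^2_t(u(t))$ is absolutely continuous. The convergence of $\D\cE^2$ in (Eb) also holds weakly in $V^*$. Hence the mean value theorem identifies the derivative as $\partial_t\cE_t(u)+\langle\D\cE^2_t(u),u'\rangle$. In the local case $V\hookrightarrow U$, so $u\in W^{1,q}(0,T;U)$ and the chain rule holds for $\cE^1$ too. In that case put $b=0$.

In both cases $\zeta_0=u''+b(u,\cdot)$ lies in the same space as $\zeta$, and it remains to show
\begin{equation}\label{eq:lin}
\tfrac12\big[|u'|^2+b(u,u)\big]_0^t=\int_0^t\langle\zeta_0,u'\rangle\dd r.
\end{equation}
Extend $u|_{[0,t]}$ by constants to a function $\tilde u$ on $\R$. Let $w_h(r)=(\tilde u(r+h)-\tilde u(r-h))/2h$ for $0<h<t$. This function is bounded in $X$ and \textsc{Lipschitz} in $H$. After a mollification in time we may therefore integrate by parts:
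\[\int_0^t\langle u'',w_h\rangle\dd r=\big[(u',w_h)\big]_0^t-\frac1{2h}\int_\R\big(\tilde u'(r),\tilde u'(r+h)-\tilde u'(r-h)\big)\dd r.\]
The last integral vanishes by symmetry. Similarly,
\[\int_0^tb(u,w_h)\dd r=\frac1{2h}\int_{t-h}^tb(u(r),u(t))\dd r-\frac1{2h}\int_0^hb(u(r),u_0)\dd r.\]
By the weak continuity of $u$ and $u'$, the sum of these two expressions tends to the left side of \eqref{eq:lin} as $h\to0$. Since $w_h\to u'$ in $L^2(0,t;H)\cap L^q(0,t;V)$, \eqref{eq:lin} follows.

The lower semicontinuous functions $|u'|^2$ and $b(u,u)$ now have a continuous sum, so both are continuous. Under (Q), $b$ is an equivalent inner product on $U$ by (Ea). Weak continuity therefore improves to strong continuity.
\end{proof}

\subsection{A Young measure on paths}\label{se:YM}
Here we assume (L) except for (L4). Let $Q=(0,T)\times\Omega$ and $\bar p=\max\{p,q\}$. Fix $s$ with $1<s<\min\{p,q,p^*,q^*\}$. We have $\eta_n=G^*A_n$, where $A_n$ is a step function in time, and we set
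\[F_n=Gu_n,\qquad Z_n=Gv_n=\partial_tF_n,\qquad S_n=S(x,G\uo_n)+\kappa(x,G\uu_n).\]
Then $A_n\in\partial_z\psi(x,\Lambda\uu_n,Z_n)$ a.e. The sequences $F_n,Z_n,A_n,S_n$ are bounded in $L^p,L^q,L^{q^*},L^{\bar p^*}$ over $Q$, and we may assume $A_n\wto\bar A$. By \eqref{eq:EL} and Lemma \ref{le:comp},
\begin{equation}\label{eq:bal}
\hat v_n'+G^*(A_n+S_n)\quad\text{converges strongly in }L^s(0,T;W^{-k,s}(\Omega)).
\end{equation}

Let $\cP$ be the space of pairs $(F,\mathcal A)\in C([0,T];\R^M)^2$ with $\mathcal A(0)=0$. For absolutely continuous pairs write $A=\dot{\mathcal A}$ and $\Theta=\int_0^T|F|^p+|\dot F|^q+|A|^{q^*}\dd t$. Put $\Theta=\infty$ otherwise. Then \ref{P1} applies to $\pi_n(x)=(F_n(\cdot,x),\int_0^\cdot A_n(r,x)\dd r)$. For a.e.\ $x$ we obtain $\E_x\Theta<\infty$ and
\[F(0)=Gu_0(x)\ \ \mu_x\text{-a.s.},\qquad\E_xF=Gu(\cdot,x),\qquad\E_xA=\bar A(\cdot,x).\]
Define $\sigma=A+S(x,F)+\kappa(x,F)$ and $\Cov_x(Y,Z)=\E_x(Y\cdot Z)-\E_xY\cdot\E_xZ$.

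\begin{lem}\label{le:YM}
For a.e.\ $x\in\Omega$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_x$-almost surely, $A(t)\in\partial_z\psi(x,\Lambda u(t,x),\dot F(t))$ for a.e.\ $t$.
\item $\Cov_x(\sigma(t),F(r))=0$ for all $t,r$ outside a null subset of $(0,T)$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Ad (a).} With $y=\Lambda u(t,x)$, put
\[\Gamma(z,\zeta)=\psi(x,y,z)+\psi^*(x,y,\zeta)-\zeta\cdot z.\]
This function is separately convex, and $0\le\Gamma\le C(1+|z|^q+|\zeta|^{q^*})$. By uniform coercivity, $\psi^*$ is \textsc{Carath\'eodory}. Let $\tilde Z_n,\tilde A_n$ be truncations as in \ref{P2}, and fix $\chi\in C_c^\infty(Q)$. We claim that, along any subsequence and for any null sequences $r_n^1,r_n^2\in\tau\mathbb Z$,
\begin{equation}\label{eq:shift}
\int_Q\chi^2\,\Gamma(z^1_n,\zeta^2_n)\to0,\qquad\text{where }z^i_n=\tilde Z_n(\cdot+r^i_n),\quad\zeta^i_n=\tilde A_n(\cdot+r^i_n).
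\end{equation}
We use the identity
\[\Gamma(z^1,\zeta^2)+\Gamma(z^2,\zeta^1)=\Gamma(z^1,\zeta^1)+\Gamma(z^2,\zeta^2)+(\zeta^1-\zeta^2)\cdot(z^1-z^2).\]
Since $\Lambda\uu_n\to\Lambda u$ in $L^1(Q)$, the discrete inclusion and \ref{P3} give $\chi^2\Gamma(z_n^i,\zeta_n^i)\to0$ in measure. By equi-integrability this also holds in $L^1$.

To the last term we apply Lemma \ref{le:dc} with $l=q$ and
\[w_n=v_n(\cdot+r^1_n)-v_n(\cdot+r^2_n),\qquad z_n=z^1_n-z^2_n,\qquad a_n=\zeta^1_n-\zeta^2_n.\]
Hypothesis (i) is clear, and (ii) follows from Lemma \ref{le:comp}(iv) and \ref{P2}. For (iii), the two shifts of $G\uo_n$ differ by $O(|r_n^1-r_n^2|)$ in $L^q$, and so do those of $G\uu_n$. By \ref{P3} and $s<\bar p^*$, the two shifts of $S_n$ differ by a null sequence in $L^s$. As $\hat v_n'=\delta_\tau v_n$ on $(\tau,T)$, \eqref{eq:bal} gives (iii). This proves \eqref{eq:shift}.

Let $\eps(h)$ be the upper limit, as $n\to\infty$, of the maximum of the integral in \eqref{eq:shift} over $|r^i_n|\le h$. By \eqref{eq:shift}, $\eps(h)\to0$ as $h\to0$. For $h=2^{-j}T$, let $\langle\cdot\rangle_h$ denote averaging in time over the cells of the grid $h\mathbb Z$. For a $\tau$-step function with $\tau\le h$, this is at each time a mean of $h/\tau$ grid shifts of size below $h$. Separate convexity thus gives
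\[\limsup_n\int_Q\chi^2\,\Gamma(\langle\tilde Z_n\rangle_h,\langle\tilde A_n\rangle_h)\le4\eps(h).\]
The averages $\langle\dot F\rangle_h,\langle A\rangle_h$ are continuous functions on $\cP$. The paths built from $\tilde Z_n,\tilde A_n$ also generate $(\mu_x)$. Hence
\[\int_\Omega\E_x\int_0^T\chi^2\,\Gamma(\langle\dot F\rangle_h,\langle A\rangle_h)\dd t\dd x\le4\eps(h).\]
Letting $h\to0$, \textsc{Fatou}'s lemma shows $\Gamma(\dot F,A)=0$ a.e., which is (a).

\textbf{Ad (b).} Consider the \textsc{Carath\'eodory} functions $\Sigma^t=\int_0^t\sigma$ and $\Xi^t=\int_0^t(F-F(0))$ on $\Omega\times\cP$. Put $\Sigma_n^t=\Sigma^t(x,\pi_n)-\E_x\Sigma^t$, and define $\Xi^t_n$ likewise. By \ref{P3}, $S_n-(S+\kappa)(x,F_n)\to0$ in $L^s(Q)$. Integrate \eqref{eq:bal} over $(0,t)$, and use that $L^2$ embeds compactly into $W^{-k,s}$. We find
\begin{equation}\label{eq:divcurl}
\begin{gathered}
\Sigma^t_n\wto0\text{ in }L^{\bar p^*}(\Omega),\qquad G^*\Sigma_n^t\to0\text{ in }W^{-k,s}(\Omega),\\
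\Xi_n^t=Gw_n^t,\qquad w^t_n=\textstyle\int_0^t(u_n-u)\wto0\text{ in }W_0^{k,\bar p}(\Omega).
\end{gathered}
\end{equation}
Apply Lemma \ref{le:dc} with $l=\bar p$ to the time-independent functions $w_n^r$ and the truncations $\tilde\Xi_n^r$, $\pm\tilde\Sigma_n^t$. This gives $\int\chi^2\tilde\Sigma^t_n\cdot\tilde\Xi^r_n\to0$. By \ref{P1}, $\Cov_x(\Sigma^t,\Xi^r)=0$ for a.e.\ $x$ and all rational $t,r$.

Since $\E_x\Theta<\infty$, the maps $t\mapsto\sigma(t)$ and $r\mapsto F(r)$ are \textsc{Bochner} integrable in $L^{\bar p^*}(\mu_x)$ and $L^{\bar p}(\mu_x)$. So the identity extends to all $t,r$, and we may differentiate it at their \textsc{Lebesgue} points.
\end{proof}

\subsection{Rigidity}
\begin{lem}\label{le:rigid}
Under \textup{(L)}, for a.e.\ $x$ we have $F=\E_xF$ $\mu_x$-almost surely.
\end{lem}
\begin{proof}
Fix $x$ as in Lemma \ref{le:YM} and drop it from the notation. Constants may depend on $x$. The mean path $\bar F=\E F\in W^{1,q}(0,T)$ stays in a compact set. Put $a=|\dot{\bar F}|$ and
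\[\varphi(F|\bar F)=\varphi(F)-\varphi(\bar F)-S(\bar F)\cdot(F-\bar F),\qquad e=\E\varphi(F|\bar F)=\E\varphi(F)-\varphi(\bar F).\]
Then $0\le e\in L^1(0,T)$. Let $\vartheta=|\kappa(F)-\kappa(\bar F)|$, and take $\varrho=2$ if $\kappa=0$. We have
\begin{equation}\label{eq:taylor}
|S(F)-S(\bar F)-\D S(\bar F)(F-\bar F)|+\vartheta^2+\vartheta^{\varrho^*}\le C\varphi(F|\bar F).
\end{equation}
Indeed, for large $|F|$ we have $\varphi(F|\bar F)\ge c|F|^p$, and the growth conditions apply. For bounded $F$, the left side is $O(|F-\bar F|^2)$ and $\varphi(F|\bar F)\ge c|F-\bar F|^2$, by (L4) and (L5). Taking expectations removes the linear term, so $|\E S(F)-S(\bar F)|\le Ce$.

Extend $F$ by the deterministic value $F(0)$ to $t<0$, so that $e=a=0$ there. By Lemma \ref{le:YM}(b), $\Cov(\sigma,\delta_hF)=0$ a.e. By convexity, $S(F)\cdot\delta_hF\ge\delta_h\varphi(F)$. Hence
\[\Cov(S(F),\delta_hF)\ge\delta_he-Ce|\delta_h\bar F|+\big[\delta_h\varphi(\bar F)-S(\bar F)\cdot\delta_h\bar F\big].\]
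The bracket tends to zero in $L^1(0,T)$ as $h\to0$. With $e_h(t)=\frac1h\int_{t-h}^te$, we obtain, uniformly in $t$,
\begin{equation}\label{eq:eh}
e_h(t)+\int_0^t\Cov(A+\kappa(F),\delta_hF)\dd r\le C\int_0^te\,|\delta_h\bar F|\dd r+o(1).
\end{equation}
We first show that $e$ is bounded. The covariance term is bounded uniformly in $h$ by \textsc{H\"older}'s inequality. By \textsc{Fubini}'s theorem,
\[\int_0^te\,|\delta_h\bar F|\dd r\le\int_0^ta(r-h)e_h(r)\dd r+e_h(t)\int_{t-h}^ta\dd r.\]
For small $h$ the last term can be absorbed in \eqref{eq:eh}. \textsc{Gronwall}'s lemma then bounds $e_h$ uniformly, so $e\in L^\infty(0,T)$. We may now let $h\to0$ in \eqref{eq:eh}:
\begin{equation}\label{eq:gron}
e(t)+\int_0^t\Cov(A+\kappa(F),\dot F)\dd r\le C\int_0^tae\dd r\qquad\text{for a.e. }t.
\end{equation}
At a fixed time choose $\zeta\in\partial_z\psi(x,\Lambda u,\dot{\bar F})$. By Lemma \ref{le:YM}(a), $D:=(A-\zeta)\cdot(\dot F-\dot{\bar F})\ge0$. With $\delta=|\dot F-\dot{\bar F}|$,
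\[\Cov(A+\kappa(F),\dot F)\ge\E(D-\vartheta\delta).\]
If $\kappa\ne0$, (L5) gives $D\ge c\delta^2/(1+a)$ for $\delta\le1+a$, and $D\ge c\delta^\varrho$ otherwise. So in all cases $\vartheta\delta\le D+C(1+a)\vartheta^2+C\vartheta^{\varrho^*}$. Combining this with \eqref{eq:taylor} and \eqref{eq:gron}, we get $e(t)\le C\int_0^t(1+a)e\dd r$. Thus $e=0$ a.e. Strict convexity of $\varphi$ and continuity of the paths finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{se:end}
\textbf{Ad (Q).} Since $\D\cE^1$ is linear, Lemma \ref{le:comp} lets us pass from \eqref{eq:EL} to the equation in \eqref{eq:sol}. Compare \eqref{eq:limsup} at $t=T$ with Lemma \ref{le:energy} for $\zeta=g-\eta$. Together with ($\Psi$b), this yields
\[\int_0^T\Psi_u(u')+\Psi_u^*(\eta)\dd t\le\limsup_n\int_0^T\langle\eta_n,v_n\rangle\dd t\le\int_0^T\langle\eta,u'\rangle\dd t.\]
Hence $\eta\in\partial\Psi_u(u')$ a.e.

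\medskip\noindent\textbf{Ad (L).} By Lemma \ref{le:rigid} and \ref{P1}, $F_n\to Gu$ in measure on $Q$. The same then holds for $G\uo_n$ and $G\uu_n$. Therefore $S(x,G\uo_n)\wto S(x,Gu)$ in $L^{p^*}(Q)$. Since $p_1<p$, also $\kappa(x,G\uu_n)\to\kappa(x,Gu)$ in $L^{q^*}(Q)$. This gives the equation in \eqref{eq:sol} with $\eta=G^*\bar A$, and it gives \eqref{eq:limsup}.

As $\dot F$ is deterministic and subdifferentials are closed and convex, taking expectations in Lemma \ref{le:YM}(a) shows $\bar A\in\partial_z\psi(x,\Lambda u,Gu')$. Thus $\eta\in\partial\Psi_u(u')$. Finally,
\[\langle\eta_n,v_n\rangle=\int_\Omega\psi(x,\Lambda\uu_n,Z_n)+\psi^*(x,\Lambda\uu_n,A_n)\dd x.\]
Integrals of nonnegative \textsc{Carath\'eodory} functions that are convex in the last variable are strong-weak lower semicontinuous in $L^1$ \cite{Io}. Hence $\liminf_n\int_0^t\langle\eta_n,v_n\rangle\ge\int_0^t\langle\eta,u'\rangle$, and \eqref{eq:limsup} gives \eqref{eq:EDI}.

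\medskip\noindent
In both cases, the assertion on equality and continuity is Lemma \ref{le:energy} with $\zeta=g-\eta$, since $\langle\eta,u'\rangle=\Psi_u(u')+\Psi_u^*(\eta)$.\qed

\section{Proof of the nonexistence result}
The system consists of two vectors in $\ell^2$ that are locked by friction in turn. A lever lets the free vector copy and amplify the locked one, and the stages accumulate at $t=0$. Any solution would have a limiting direction as $t\to0$, but inertia forces each coordinate of that direction to vanish.

\subsection{The data}
Let $U=V=\R^3\times\ell^2\times\ell^2$, with elements $u=(y_0,y_1,y_2,z^1,z^2)$. We write $\|\cdot\|$ for the unweighted norms and $e_j$ for the unit vectors of $\ell^2$. Put $\rho_j=2^{-j}$. Let $H$ be the completion of $U$ when both factors $\ell^2$ carry the norm $|w|_H^2=\sum_j\rho_jw_j^2$. The embedding is compact. With the cone $\mathcal C=\{(w,\gamma)\in\ell^2\times\R:\|w\|\le\gamma\}$, define
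\[\cE^1(u)=\frac12\|u\|^2+\sum_{i=1}^2\dist^2\big((z^i-8z^{3-i},y_i-y_0),\mathcal C\big).\]
Its derivative is \textsc{Lipschitz} and strongly monotone. For $\gamma\ge0$ we have $\dist^2((w,\gamma),\mathcal C)=\frac12(\|w\|-\gamma)_+^2$.

Let $T=1/n_0$. For $n\ge n_0$, split the stage $I_n=[\frac1{n+1},\frac1n]$ into four consecutive equal parts $I_n^1,\dots,I_n^4$, and put $J_n=I_n^2\cup I_n^3\cup I_n^4$. Call $i\in\{1,2\}$ \emph{active} in stage $n$ if $i\equiv n\pmod 2$, and \emph{passive} otherwise. Choose functions on $[0,T]$ as follows.
\begin{itemize}
\item $\gamma_1,\gamma_2$ are $C^2$. On $J_n$, the active one equals $0$ and the passive one equals $\rho_n$. On $I_n^1$ they are monotone with $|\gamma_i'|+|\gamma_i''|\le Cn^4\rho_n$. We take $n_0$ so large that $|\gamma_i'|\le1$.
\item $\lambda_1,\lambda_2$ are continuous with $0\le\lambda_i(t)\le t$. The passive one equals $t$ on $I_n$. The active one equals $t$ on $I_n^1$ and $0$ on $I_n^3$.
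\end{itemize}
Put $\gamma_0=0$ and $c_i=1+\gamma_i'$ for $i=0,1,2$. Extend $c_i,\lambda_i$ to $\R$ by constants, and set
\[\Psi_u(\dot y,\dot z)=\sum_{i=0}^2\Big(\tfrac13|\dot y_i|^3+2\big(\dot y_i-c_i(y_0)\big)_+\Big)+\sum_{i=1}^2\Big(\tfrac13\|\dot z^i\|^3+\lambda_i(y_0)\|\dot z^i\|\Big).\]
Then ($\Psi$a) holds with $q=3$. In the situation of ($\Psi$b), $|\Psi_{u_n}(v)-\Psi_u(v)|\le\eps_n(t)(1+\|v\|)$, where $\eps_n\to0$ pointwise and boundedly. It follows that $|\Psi^*_{u_n}(\eta)-\Psi^*_u(\eta)|\le C\eps_n(t)(1+\|\eta\|^{1/2})$. So ($\Psi$b) reduces to the weak lower semicontinuity of convex integrals.

The $y_i$-component of $f$ is $1+c_i'(t)+c_i(t)^2$. On $J_n$, the active $z$-component of $f$ is $n^{-2}e_n\in H$, which acts as $w\mapsto n^{-2}\rho_nw_n$. All other $z$-components vanish. Finally, $u_0=0$ and $v_0=(1,1,1,0,0)$.

\subsection{Proof of Theorem \ref{th:counter}}
Suppose that a solution exists near $t=0$. As $u'\in L^3(V)$ and $u''\in L^{3/2}(V^*)$, we may test each component with its velocity. Throughout, $n$ is large.

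\medskip\noindent\textbf{Step 1: the controls.} For small $t$ we have $|\partial_{y_i}\cE^1(u)|\le1$. Let $d=\dot y_i-c_i(t)$. If $c_i(y_0)=c_i(t)$, the equation for $y_i$ reads
\[\dot d+\big(|\dot y_i|\dot y_i-c_i^2\big)+\Sgn d\ni-\partial_{y_i}\cE^1(u).\]
Then $d\dot d\le0$, and so $d=0$. For $i=0$ this gives $y_0=t$, and then $y_i=t+\gamma_i(t)$ for $i=1,2$. Thus $z$ is driven by the energy
\[\Phi(t,z)=\tfrac12\|z\|^2+\tfrac12\textstyle\sum_i\big(\|z^i-8z^{3-i}\|-\gamma_i(t)\big)_+^2.\]

\noindent\textbf{Step 2: bounds and supports.} Let $R=\max_{t\le1/n}\|z(t)\|$. We have $|\partial_t\Phi|\le C\|z\||\gamma'|$ and $\int_0^{1/n}|\gamma'|\le C\rho_n$. The force on $z$ is constant on each $J_j$, so its work up to any $t\le1/n$ is at most $2R\sum_{j\ge n}\rho_j$. The energy balance gives $R^2\le C\rho_nR$, and hence
\begin{equation}\label{eq:cb}
\|z(t)\|^2+|\dot z(t)|_H^2+\int_0^t\|\dot z\|^3\dd r\le C\rho_n^2\qquad\text{for }t\le1/n.
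\end{equation}
Let $z_j=(z^1_j,z^2_j)$. Then $|\partial_{z_j}\Phi|\le C|z_j|$, and the dissipative force has nonnegative product with the velocity in each coordinate. Before $J_j$ there is no external force on $z_j$, so $\rho_j\frac{\mathrm d}{\mathrm dt}|\dot z_j|^2\le C|z_j||\dot z_j|$. By \textsc{Gronwall}'s lemma, $z_j=0$ up to the left endpoint of $J_j$.

\medskip\noindent\textbf{Step 3: locking.} By \eqref{eq:cb}, the passive component satisfies on $I_n$
\[\frac12\frac{\mathrm d}{\mathrm dt}|\dot z^i|_H^2\le-(t-C\rho_n)\|\dot z^i\|\le-\frac1{2n}\|\dot z^i\|\le-\frac1{2n}|\dot z^i|_H.\]
It therefore travels at most $Cn\rho_n^2$, stops within time $Cn\rho_n<|I_n^1|$, and stays at rest. Call its constant value on $J_n$ $b_{n+1}$. By Step 2, $b_{n+1}$ is supported in $\{j\ge n+1\}$.

\medskip\noindent\textbf{Step 4: relaxation.} Write $b=b_{n+1}$. On $J_n$, the active component $w$ is driven by
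\[\Phi_n(w)=\tfrac12\|w\|^2+\tfrac12\|w-8b\|^2+\tfrac12(\|8w-b\|-\rho_n)_+^2-n^{-2}\rho_nw_n.\]
Its minimizer $w^*$ satisfies
\begin{equation}\label{eq:min}
(2+64\theta)w^*=8(1+\theta)b+n^{-2}\rho_ne_n
\end{equation}
with $\theta\in[0,1]$, where $\theta=0$ unless $\|8w^*-b\|>\rho_n$. In particular $\|w^*\|\le C\rho_n$.

Both $w$ and $w^*$ are supported in $\{j\ge n\}$, where $|\cdot|_H^2\le\rho_n\|\cdot\|^2$. By \eqref{eq:cb}, $\int_{I_n}\|\dot w\|^2\le C\rho_n^{4/3}$, and so $\int_{I_n}|\dot w|_H^2\le C\rho_n^{7/3}$. On $I_n^3$ the friction is off. Testing there with $w-w^*$ gives
\[2\int_{I_n^3}\|w-w^*\|^2\le2\max_{I_n^3}|\dot w|_H|w-w^*|_H+\int_{I_n^3}\big(|\dot w|_H^2+\|\dot w\|^2\|w-w^*\|\big)\le C\rho_n^{7/3}.\]
Hence $\frac12|\dot w|_H^2+\Phi_n(w)-\Phi_n(w^*)\le Cn^2\rho_n^{7/3}$ at some time in $I_n^3$. This quantity is nonincreasing on $J_n$, so the bound holds at $t=1/n$. In the next stage $I_{n-1}$ the component $w$ is passive, and Step 3 yields
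\begin{equation}\label{eq:close}
\|b_n-w^*\|\le Cn\rho_n^{7/6}.
\end{equation}

\noindent\textbf{Step 5: contradiction.} Recall that $b\perp e_n$. If $\theta=0$, then $\|w^*\|\ge\max\{4\|b\|,\rho_n/(2n^2)\}$. If $\theta>0$, \eqref{eq:min} gives $8\|w^*\|\ge\|b\|$, whence $16\|w^*\|\ge\|8w^*-b\|>\rho_n$. So $a_n=\|b_n\|/\rho_n$ satisfies
\[a_n\ge\min\Big\{\max\Big\{2a_{n+1},\frac1{2n^2}\Big\},\frac1{16}\Big\}-Cn\rho_n^{1/6}.\]
For large $n$ this gives first $a_n\ge1/(4n^2)$, and then $a_n\ge\min\{\frac32a_{n+1},\frac1{32}\}$. Iterating, $a_n\ge\min\{(\frac32)^{j-n}/(4j^2),\frac1{32}\}$ for all $j>n$. Thus $a_n\ge\frac1{32}$.

By \eqref{eq:min}, $w^*$ is a positive multiple of $b_{n+1}+O(n^{-2}\rho_n)$. With \eqref{eq:close}, the unit vectors $\hat b_n=b_n/\|b_n\|$ satisfy $\|\hat b_n-\hat b_{n+1}\|\le Cn^{-2}$. They converge strongly to a unit vector. But $\hat b_n$ is supported in $\{j\ge n\}$, so $\hat b_n\wto0$. This is a contradiction.\qed

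\section{Applications}
Let $\Omega\subset\R^d$ be open and bounded. We impose homogeneous \textsc{Dirichlet} conditions and take $u_0\in W_0^{1,p}$, $v_0\in L^2$, and $f\in L^2(0,T;L^2)+L^{q^*}(0,T;W^{-1,q^*})$.

\subsection{Visco-elasto-plasticity with nonlinear elasticity}
Let $a_1,a_2$ be bounded and continuous, with $\inf a_1>0$ and $a_2\ge0$. For \eqref{eq:ex1}, choose $G=e$, $\Lambda u=u$, $\kappa=0$, and
\[\psi(y,z)=\tfrac1qa_1(y)|z|^q+a_2(y)|z|,\qquad\varphi(F)=\tfrac1p(1+|F|^2)^{p/2}.\]
Then (L) holds for all $p,q\in(1,\infty)$. Theorem \ref{th:main} provides a solution satisfying \eqref{eq:EDI}, with equality if $p\le q$.

\subsection{Multi-well energies without capillarity}
Let $W\ge0$ be $C^3$ with $c|F|^p-C\le W\le C(1+|F|^p)$, $p>2$, and $\D^2W\ge-L$ for some $L>0$. Examples are $(|F|^2-1)^2$ and $|F^{\top}F-I|^2$. For \eqref{eq:ex2}, choose $G=\nabla$, $q=\varrho=2$, and
\[\psi(y,z)=\tfrac12|z|^2+a_2(y)|z|,\qquad\varphi=W+L|F|^2,\qquad\kappa=-2LF.\]
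Then (L) holds with $p_1=2$, and Theorem \ref{th:main} provides a solution.

\subsection{Pure power laws}\label{se:power}
For $p\ne2$, the density $|F|^p/p$ violates (L4) at the origin. The following result covers \eqref{eq:ex3}, with $G=\nabla$.

\begin{thm}\label{th:power}
Let the general assumptions and \textup{(L1)--(L3)} hold with $\varphi=|F|^p/p$, $\psi=|z|^q/q$ and $K=0$. The conclusions of Theorem \ref{th:main} for case \textup{(L)} hold in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $1<q\le2\le p$;
\item $d=m=1$, $G=\partial_x$, and $p,q>1$ are arbitrary;
\item $2\le p,q\le p_0$ and $\min\{p,q\}\le2+\eps_0$. Here $p_0<\infty$ is arbitrary, and $\eps_0>0$ depends only on $p_0$ and $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (L4) was used only in Lemma \ref{le:rigid}. So it suffices to show that $F$ is deterministic. Write $J_p(F)=|F|^{p-2}F$. By Lemma \ref{le:YM}(a), $\sigma=J_q(\dot F)+J_p(F)$.

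\textbf{Ad (a).} Choose a smooth function $\phi$ on $[0,\infty)$ with $\phi'>0$ that is a multiple of $r$ near $0$ and equals $r^{p-1}$ for $r\ge1$. Then $\tilde\varphi(F)=\int_0^{|F|}\phi$ satisfies (L3) and (L4). The difference $\tilde\kappa=J_p-\D\tilde\varphi$ is bounded and \textsc{Lipschitz}, so (L5) holds with $\varrho=q$. The proof of Lemma \ref{le:rigid} applies to this splitting of $\sigma$.

\textbf{A projection.} Let $\Pi$ be the \textsc{Fourier} multiplier whose symbol is the orthogonal projection onto the range of $G(\xi)$. We transfer it to $(\cP,\mu_x)$. Take a countable rational vector space $\mathcal D$ of bounded continuous maps $\cP\to\R^M$. We require that it contains the rational constants and is dense in $L^{s^*}(\mu)$ for every probability $\mu$ on $\cP$. For $Y\in\mathcal D$, let $Y^n=Y(\pi_n)-\E_xY$, extended by zero outside $\Omega$. Along a subsequence, $\Pi Y^n\cdot Z^n\wto b_x(Y,Z)$ in $L^2(\Omega)$ for all $Y,Z\in\mathcal D$. For $\chi\in C_c^\infty(\Omega)$, the commutator $[\Pi,\chi]$ is compact on $L^2$ \cite{Ta}. Hence
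\begin{equation}\label{eq:H}
\int\chi^2b_x(Y,Z)\dd x=\lim_n\int\Pi(\chi Y^n)\cdot\chi Z^n\dd x.
\end{equation}
Use the $L^s$-boundedness of $\Pi$ and \ref{P1}, and let $\chi$ approach indicators of small balls. For a.e.\ $x$, we find that $b_x$ is symmetric and
\[|b_x(Y,Z)|\le C\|Y\|_{L^s(\mu_x)}\|Z\|_{L^{s^*}(\mu_x)},\qquad C=C(s,G).\]
So $b_x(Y,Z)=\E_x(\Pi_xY\cdot Z)$ for a symmetric operator $\Pi_x$ that is bounded on $L^s(\mu_x)$ and $L^{s^*}(\mu_x)$ and annihilates constants.

By approximation in $L^s(\mathrm dx\otimes\mu_x)$, \eqref{eq:H} extends to $Y=\Xi^t$ and $Y=\Sigma^t$, for which $|Y^n|^s$ is equi-integrable. By \eqref{eq:divcurl}, $\chi\Xi_n^t=G(\chi w_n^t)+o(1)$ in $L^s$, so $(\Pi-I)(\chi\Xi_n^t)\to0$. Also $\Pi(\chi\Sigma_n^t)\to0$ in $L^s_{\rm loc}$. For high frequencies this follows from $G^*(\chi\Sigma_n^t)\to0$ in $W^{-k,s}(\R^d)$, and for low frequencies from weak convergence. Thus $\Pi_x\Xi^t=\Xi^t-\E_x\Xi^t$ and $\Pi_x\Sigma^t=0$ for rational, and hence all, $t$. Differentiating, we get for a.e.\ $t$
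\begin{equation}\label{eq:Pi}
\Pi_xF=F-\bar F,\qquad\Pi_x\dot F=\dot F-\dot{\bar F},\qquad\Pi_x\sigma=0.
\end{equation}

\textbf{Ad (b).} Here $\Pi=I$, so $\Pi_xY=Y-\E_xY$ and $\sigma$ is deterministic. Almost any two paths satisfy $J_q(\dot F)-J_q(\dot{\tilde F})=J_p(\tilde F)-J_p(F)$. Since they are scalar, $(F-\tilde F)(\dot F-\dot{\tilde F})\le0$, and they coincide.

\textbf{Ad (c).} If $\min\{p,q\}=2$, use (a) or Theorem \ref{th:main}. Otherwise put $\theta=2-\bar p^*$ and $\eps=2-(\min\{p,q\})^*>0$. Fix $(t,x)$ and write $\Pi,\E$ for $\Pi_x,\E_x$. Let $(\xi_1,h_1)$ and $(\xi_2,h_2)$ be the pairs
\[\big(F-\bar F,\ J_p(F)-J_p(\bar F)\big),\qquad\big(\dot{\bar F}-\dot F,\ J_q(\dot{\bar F})-J_q(\dot F)\big),\]
numbered so that the first belongs to the larger exponent. By \eqref{eq:Pi}, $\Pi\xi_i=\xi_i$ and $\Pi h_1=\Pi h_2$. Since $\frac{\mathrm d}{\mathrm dt}\E|F-\bar F|^2=-2\E(\xi_1\cdot\xi_2)$, it suffices to prove $\E(\xi_1\cdot\xi_2)\ge0$. From now on, constants depend only on $p_0$ and $G$.

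There are constant vectors $\beta_i$ such that
\[\xi_1=J_{2-\theta}(\beta_1+h_1)-J_{2-\theta}(\beta_1),\qquad\xi_2=J_{2-\eps}(\beta_2+h_2)-J_{2-\eps}(\beta_2).\]
Put $\omega_1(\lambda)=(|\beta_1|+\lambda)^{-\theta}$ and $\omega_2(\lambda)=(|\beta_2|+\lambda)^{-\eps}$. For $\eps\le\frac12$,
\begin{equation}\label{eq:pt}
\begin{gathered}
|\xi_1|\le C\omega_1(|h_1|)|h_1|,\qquad\xi_1\cdot h_1\ge c\,\omega_1(|h_1|)|h_1|^2,\\
|\xi_2-\omega_2(|h_2|)h_2|\le C\eps\,\omega_2(|h_2|)|h_2|.
\end{gathered}
\end{equation}
The first two are the usual inequalities for power laws. For the third, integrate $\D J_{2-\eps}(\beta)=|\beta|^{-\eps}(I+O(\eps))$ along the segment. The ratio $v(r)=|\beta_2+rh_2|/(|\beta_2|+|h_2|)\le1$ satisfies $|\{r\in[0,1]:v(r)<\delta\}|\le6\delta$ for $\delta<\frac13$. Hence $\int_0^1(v^{-\eps}-1)\dd r\le C\eps$.

Choose $s$ close to $1$ and $\delta\in(0,\frac12)$ so that
\[\alpha_1:=s(1+\delta)<p_0^*-\delta,\qquad\alpha_2:=s^*\min\{1-\delta,\,p_0^*-1\}>2.\]
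Assume $\eps\le\delta$, and put
\[h=|h_1|+|h_2|,\qquad\Phi(r)=\min\{r^{\alpha_1},r^{\alpha_2}\},\qquad N(\lambda)=\lambda^2\omega_1(\lambda)\omega_2(\lambda).\]
Then $\E N(h)<\infty$, because $h\in L^{\bar p^*}(\mu_x)$. Since $p_0^*-\delta\le\lambda N'/N\le2$,
\begin{equation}\label{eq:N}
\int_0^\infty\Phi(r/\lambda)N(\lambda)\frac{\mathrm d\lambda}\lambda\le CN(r).
\end{equation}

We first compare $h_2$ with $h_1$. For $\lambda>0$ write $h_2=\Pi h_1+(I-\Pi)Y$ with $Y=h_2-\xi_2/\omega_2(\lambda)$. By \eqref{eq:pt}, $|Y|/\lambda\le C\eps\max\{r^{1+\delta},r^{1-\delta}\}$, where $r=|h_2|/\lambda$. Split $h_1$ and $Y$ at height $\lambda$. Applying \textsc{Chebyshev}'s inequality in $L^s$ to the large parts and in $L^{s^*}$ to the small parts, we get
\[\mu_x(|h_2|>\lambda)\le C\,\E\Phi(|h_1|/\lambda)+C\eps\,\E\Phi(|h_2|/\lambda).\]
Integrate against $N'(\lambda)\dd\lambda$, use \eqref{eq:N}, and absorb the last term. For small $\eps$,
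\begin{equation}\label{eq:CZ}
\E N(h)\le C\,\E N(|h_1|).
\end{equation}

Next let $\Xi=\xi_1/(\lambda\omega_1(\lambda))$ and $\Sigma=(h_1-h_2)/\lambda$. Mark their restrictions to $\{h\le\lambda\}$ and $\{h>\lambda\}$ by the subscripts $-$ and $+$. As $\Pi\Xi=\Xi$ and $\Pi\Sigma=0$,
\[\E(\Xi_-\cdot\Sigma_-)=-\E(\Xi_-\cdot\Pi\Sigma_+)-\E\big((I-\Pi)\Xi_+\cdot\Sigma_-\big).\]
Moreover $|\Xi|+|\Sigma|\le C\max\{h/\lambda,(h/\lambda)^{1-\theta}\}$. \textsc{Young}'s inequality with exponents $s^*$ and $s$ gives
\[\big|\E\big(1_{\{h\le\lambda\}}\,\xi_1\cdot(h_1-h_2)\big)\big|\le C\lambda^2\omega_1(\lambda)\,\E\Phi(h/\lambda).\]
Integrate against $-\omega_2'(\lambda)\dd\lambda$, noting that $0\le-\omega_2'\le\eps\omega_2/\lambda$. By \eqref{eq:N},
\begin{equation}\label{eq:orth}
\big|\E\big(\omega_2(h)\,\xi_1\cdot(h_1-h_2)\big)\big|\le C\eps\,\E N(h).
\end{equation}

Finally, $|\omega_2(|h_i|)-\omega_2(h)|\,|h_i|\le\eps\,\omega_2(h)h$, because $r^\eps-1\le\eps r$ for $r\ge1$. In $\E(\xi_1\cdot\xi_2)$ we replace $\xi_2$ successively by $\omega_2(h)h_2$, $\omega_2(h)h_1$ and $\omega_2(|h_1|)h_1$. By \eqref{eq:pt} and \eqref{eq:orth}, each replacement costs at most $C\eps\,\E N(h)$. Therefore
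\[\E(\xi_1\cdot\xi_2)\ge c\,\E N(|h_1|)-C\eps\,\E N(h),\]
which is nonnegative for small $\eps$ by \eqref{eq:CZ}.
\end{proof}

\appendix
\section{Appendix}
\subsection{A discrete parabolic div-curl lemma}
In the next lemma the errors are small only in $L^s$, so the equation cannot be tested with its solution. This is what allows $p>q$ in Theorem \ref{th:main}.

\begin{lem}\label{le:dc}
Let $\Omega,G$ be as in \textup{(L1)}, let $I$ be a bounded open interval, $1<s<\min\{l,l^*\}$, and $\tau_n\searrow0$. Let $w_n\in L^s(I;W^{k,s}(\Omega)^m)$ and $z_n,a_n:I\times\Omega\to\R^M$, where $a_n$ is a step function in time on the grid $\tau_n\mathbb Z$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|z_n|^l+|a_n|^{l^*}$ is equi-integrable and $a_n\wto0$ in $L^{l^*}$;
\item $w_n\to0$ in $L^s(I;W^{k-1,s})$ and $Gw_n-z_n\to0$ in $L^s$;
\item $\delta_{\tau_n}w_n+G^*a_n\to0$ in $L^s_{\rm loc}(I;W^{-k,s})$.
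\end{enumerate}
Then $\limsup_n\int\chi^2a_n\cdot z_n\le0$ for every $\chi\in C_c^\infty(I\times\Omega)$.
\end{lem}
\begin{proof}
\textbf{Step 1: localization.} Replace $w_n,z_n,a_n$ by $\chi w_n,\chi z_n,\chi a_n$, regarded as functions on $\R^{1+d}$, and write $\tau=\tau_n$. Conditions (i) and (ii) persist. By the product rule,
\[\mathcal R_n:=w_n+\delta_\tau w_n+G^*a_n=\sum_{|\beta|\le k}\partial^\beta g_n^\beta+\sum_{|\beta|<k}\partial^\beta c_n^\beta,\]
where $g_n^\beta\to0$ and $c_n^\beta\wto0$ in $L^s(\R^{1+d})$. The $c_n^\beta$ are products of the original $a_n$ with derivatives of $\chi$. We freeze these coefficients on each time cell and move the error into $g^\beta_n$. Then the $c_n^\beta$ are step functions in time.

\textbf{Step 2: a linear operator.} For $\alpha>0$, let $L=1+\delta_\tau+\alpha G^*G$. It is invertible on tempered distributions. By the \textsc{Marcinkiewicz} multiplier theorem, $1+\alpha G^*G$ has maximal parabolic $L^s$-regularity on $L^s(\R^d)$. The implicit \textsc{Euler} scheme inherits this estimate, with a constant independent of the size and number of the steps \cite[Theorem 3.1]{KLL}. Apply this on each grid $t+\tau\mathbb Z$ and integrate over $t\in(0,\tau)$. We obtain
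\begin{equation}\label{eq:MR}
\|\delta_\tau L^{-1}\phi\|_s+\sum_{|\beta|\le2k}\|\partial^\beta L^{-1}\phi\|_s\le C_\alpha\|\phi\|_s.
\end{equation}
Thus $P=\alpha GL^{-1}G^*$ is bounded on $L^s$, uniformly in $\tau$. By a dilation in $x$, its norm does not depend on $\alpha$. For $\phi\in L^2$ and $y=\alpha L^{-1}G^*\phi$,
\begin{equation}\label{eq:pos}
\alpha\int(\phi-P\phi)\cdot P\phi=\int(y+\delta_\tau y)\cdot y\ge0.
\end{equation}

The functions $L^{-1}c_n^\beta$ are step functions in time. By \eqref{eq:MR}, their affine interpolants are bounded in $W^{1,s}(\R^{1+d})$ and differ from them by $O(\tau)$ in $L^s$. Any weak limit is annihilated by $1+\partial_t+\alpha G^*G$, and hence is zero. By \textsc{Rellich}'s theorem and interpolation, all spatial derivatives of $L^{-1}c_n^\beta$ of order below $2k$ tend to zero in $L^s_{\rm loc}$. So $GL^{-1}\mathcal R_n\to0$ in $L^s_{\rm loc}$. Since $Gw_n=P(Gw_n-a_n/\alpha)+GL^{-1}\mathcal R_n$, we conclude that
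\begin{equation}\label{eq:fix}
z_n-P(z_n-a_n/\alpha)\to0\quad\text{in }L^s_{\rm loc}\quad\text{for each fixed }\alpha.
\end{equation}

\textbf{Step 3: truncation.} Fix $\lambda>0$, take $\alpha=\lambda^{l-2}$, and omit the index $n$. Put
\[z^\lambda=z1_{\{|z|\le\lambda\}},\qquad a^\lambda=a1_{\{|a|\le\lambda^{l-1}\}},\qquad R=P(z^\lambda-a^\lambda/\alpha)-z^\lambda.\]
By (i), $\eps(\lambda):=\sup_n\int\big(|z-z^\lambda|^l+|a-a^\lambda|^{l^*}\big)\to0$ as $\lambda\to\infty$. The choice of $\alpha$ gives
\[\|z-z^\lambda\|_s^s+\|(a-a^\lambda)/\alpha\|_s^s\le\lambda^{s-l}\eps(\lambda),\qquad\|a^\lambda+\alpha z^\lambda\|_{s^*}\le C\lambda^{l-1-l/s^*}.\]
The first bound and \eqref{eq:fix} imply
\[\limsup_n\|R\|_{L^s(\operatorname{supp}\chi)}\le C\lambda^{1-l/s}\eps(\lambda)^{1/s}.\]
For $\phi=z^\lambda-a^\lambda/\alpha$, inequality \eqref{eq:pos} reads $\int(a^\lambda+\alpha R)\cdot(z^\lambda+R)\le0$. Therefore
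\[\limsup_n\int a^\lambda\cdot z^\lambda\le\limsup_n\int|R|\,|a^\lambda+\alpha z^\lambda|\le C\eps(\lambda)^{1/s},\]
since the powers of $\lambda$ cancel. Finally, $\int|a\cdot z-a^\lambda\cdot z^\lambda|\le C(\eps(\lambda)^{1/l}+\eps(\lambda)^{1/l^*})$. Letting $\lambda\to\infty$ completes the proof.
\end{proof}

\end{document}
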